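\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\ombar}{\overline{\Omega}}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title{\bf A SHORT PROOF OF THE SINGULAR LIMIT OF A CHEMOTAXIS-GROWTH
SYSTEM WITH GENERAL INITIAL DATA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfaro proved that, in a chemotaxis system with fast bistable growth,
a general initial density develops a transition layer by the time
$4\ep^2|\ln\ep|$, and that this layer then stays within $O(\ep)$ of an
interface driven by mean curvature and a nonlocal drift. We give a
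short proof of this theorem by the maximum principle. Generation of
the layer follows from one linear estimate, applied slightly before
the generation time. The nonlocal drift is controlled by a reflection
across the tangent plane, without Green's functions.
\end{abstract}

\section{Introduction}\label{s:intro}

Starving amoebae gather by climbing the gradient of a chemical that
they secrete. Keller and Segel \cite{KS} modelled this behavior by a
system of diffusion equations with a drift. Mimura and Tsujikawa
\cite{MT} added a bistable growth term, and found that the population
then occupies regions with sharp, moving edges. We are concerned with
the parabolic-elliptic version of their model,
\[
(P^\ep)\quad\begin{cases}
u_t=\Delta u-\n\cdot(u\n\chi(v))+\ep^{-2}f(u)+\ep^{-1}g(u)
 &\text{in }\om\times(0,\infty),\\
0=\Delta v+u-\gamma v&\text{in }\om\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\om\times(0,\infty),\\
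u(\cdot,0)=u_0&\text{in }\om,
\end{cases}
\]
where
\[
f(u)=u(1-u)(u-\tfrac12),\qquad g(u)=\alpha u(1-u).
\]
Here $\om\subset\R^N$, $N\geq2$, is a smooth bounded domain with outer
normal $\nu$, the constants $\alpha,\gamma$ are positive, and $\chi$
is a smooth function. The usual condition $\chi'>0$ will not be needed.

The hypotheses on the initial datum are those of \cite{A}. The function
$u_0\in C^2(\ombar)$ is nonnegative. Its level set
$\Gamma_0=\{u_0=1/2\}$ is a $C^{2+\vartheta}$ hypersurface,
$0<\vartheta<1$, which bounds a region
$\om_0^{(1)}\subset\subset\om$, and
\begin{equation}\label{data}
\n u_0\neq0\ \text{ on }\Gamma_0,\qquad
u_0>\tfrac12\ \text{ in }\om^{(1)}_0,\qquad
u_0<\tfrac12\ \text{ in }\ombar\setminus\overline{\om^{(1)}_0}.
\end{equation}
As in \cite[Remark 3.10]{A}, the last inequality is meant up to
$\partial\om$.

In the limit problem, a hypersurface $\Gamma_t$ issued from $\Gamma_0$
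bounds a region $\om_t^{(1)}\subset\subset\om$. We write
$\om_t^{(0)}=\om\setminus\overline{\om_t^{(1)}}$, and $u^0(\cdot,t)$
for the indicator function of $\om^{(1)}_t$. The law of motion is
\[
(P^0)\quad\begin{cases}
V_n=-(N-1)\kappa+\partial_n\chi(v^0)+\sqrt2\,\alpha&\text{on }\Gamma_t,\\
-\Delta v^0+\gamma v^0=u^0&\text{in }\om,\\
\partial_\nu v^0=0&\text{on }\partial\om,
\end{cases}
\]
with $n$ the outer normal of $\Gamma_t$, $V_n$ its normal velocity and
$\kappa$ its mean curvature.

Bonami, Hilhorst, Logak and Mimura \cite[Lemma 4.2 and Theorem
2.1]{BHLM} showed that $(P^\ep)$ has a unique global classical solution
$(u^\ep,v^\ep)$ for small $\ep$, and that $(P^0)$ has a unique solution
on some interval $[0,T]$, with $\Gamma=\bigcup_t\Gamma_t\times\{t\}$ of
class $C^{2+\vartheta,1+\vartheta/2}$. These two results only provide
the objects to be compared, and we fix any $T$ for which such a
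solution of $(P^0)$ exists. Our aim is a new proof of
\cite[Theorem 1.3]{A}, which reads as follows. We denote by
$\mathcal N_r(\Gamma_t)$ the set of points of $\om$ at distance less
than $r$ from $\Gamma_t$.

\begin{thm}[Generation and motion of interface]\label{main}
Set $t^\ep=f'(1/2)^{-1}\ep^2|\ln\ep|=4\ep^2|\ln\ep|$. For every
$\eta\in(0,1/4)$ there are $\ep_0,C_\eta>0$ such that, whenever
$0<\ep<\ep_0$ and $t^\ep\leq t\leq T$,
\[
u^\ep(x,t)\in\begin{cases}
[-\eta,1+\eta]&\text{for }x\in\mathcal N_{C_\eta\ep}(\Gamma_t),\\
[-\eta,\eta]&\text{for }x\in\om^{(0)}_t\setminus\mathcal N_{C_\eta\ep}(\Gamma_t),\\
[1-\eta,1+\eta]&\text{for }x\in\om^{(1)}_t\setminus\mathcal N_{C_\eta\ep}(\Gamma_t).
\end{cases}
\]
\end{thm}

The other results of \cite{A} take only a few more lines.

\begin{cor}[Convergence]\label{conv}
For each $t\in(0,T]$, $u^\ep(\cdot,t)\to u^0(\cdot,t)$ pointwise in
$\om\setminus\Gamma_t$, and $v^\ep(\cdot,t)\to v^0(\cdot,t)$ in
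$C^1(\ombar)$, as $\ep\to0$.
\end{cor}

\begin{thm}[Error estimate]\label{error}
The Hausdorff distance between $\Gamma_t$ and
$\Gamma^\ep_t=\{u^\ep(\cdot,t)=1/2\}$ is $O(\ep)$ as $\ep\to0$,
uniformly for $0\leq t\leq T$.
\end{thm}

Convergence for prepared initial data goes back to \cite{BHLM}. For the
Allen--Cahn equation with general data, Chen \cite{C} obtained the
thickness $O(\ep|\ln\ep|)$, and Alfaro, Hilhorst and Matano \cite{AHM}
the thickness $O(\ep)$. The scheme of \cite{A,AHM} is still the one
used in later work such as \cite{LW,EFHPS}. The short relative entropy
proof of \cite{FLS} concerns the Allen--Cahn equation with prepared
data, and gives integral estimates.

We keep the division of \cite{A} into a generation stage and a motion
stage, and replace its two hard steps.

\smallskip\noindent{\it Generation.} In \cite{A}, sub- and
super-solutions that stay accurate up to $t^\ep$ are built from the
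flows of the perturbed equations $Y_\tau=f(Y)\pm C\ep$. This requires a
long series of estimates on these flows. We only use the crude fact
that $u^\ep$ follows the unperturbed flow with an error
$O(\ep e^{t/4\ep^2})$. At $t^\ep$ this bound is useless. However, at
$t^\ep-k\ep^2$, with $k$ a large constant, the error is small and the
layer already has thickness $O(\ep)$. So we start the motion stage at
that earlier time.

\smallskip\noindent{\it The nonlocal drift.} One must bound the normal
derivative of $v^\ep-v^0$ without losing a factor $|\ln\ep|$. In
\cite{A} this rests on Green's function estimates, which are completed
in \cite[Lemma 4.10]{BHLM}, and the Lipschitz continuity of $\n v^0$ is
used as well. We replace both by one comparison in a half-ball.

\smallskip
In addition, we always work with the coefficients given by the actual
solution $v^\ep$, so the nonlocal comparison principle of \cite{BHLM}
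is not needed. We make free use of the cubic form of $f$, and do not
cover the general bistable nonlinearities of \cite{AHM}.

Several ingredients are borrowed. Comparison with the reaction equation
for short times is classical \cite{FH,MS,C}, and the explicit cubic
flow is used, for instance, in \cite{HLR}. The barriers \eqref{barriers}
are those of \cite{A,AHM} with explicit constants; their form goes back
to Fife and McLeod \cite{FM}. Estimating a derivative through the odd
part of a function is a classical device, see \cite{B} and
\cite[Section 3.4]{GT}; here it is adapted to a source concentrated
along a curved hypersurface.

Section \ref{s:prelim} fixes notation and recalls the maximum
principle. Sections \ref{s:gen} and \ref{s:motion} treat the generation
and the motion of the interface, and Section \ref{s:proof} joins the
two stages.

\section{Some preliminaries}\label{s:prelim}

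From now on $(u,v)=(u^\ep,v^\ep)$ and $\ep$ is small. The letter $C$
denotes constants that depend only on $\om,\alpha,\gamma,\chi,u_0,\Gamma$
and $T$.

\subsection{The profile and the distance function}

Let $U(\rho)=(1+e^{\rho/\sqrt2})^{-1}$. Since $U'=-U(1-U)/\sqrt2$ and
$f'(u)=3u(1-u)-\frac12$, we have
\begin{equation}\label{U}
U''+f(U)=0,\qquad g(U)=-\sqrt2\,\alpha U',\qquad
f'(U)=-\tfrac12-3\sqrt2\,U'.
\end{equation}
Moreover $U(-\rho)=1-U(\rho)$, $U(\rho)\leq e^{-\rho/\sqrt2}$ and
$|U'(\rho)|+|U''(\rho)|\leq Ce^{-|\rho|/\sqrt2}$.

Let $\tilde d(\cdot,t)$ be the signed distance to $\Gamma_t$, negative
in $\om_t^{(1)}$. Choose $d_0>0$ so that, for all $t\in[0,T]$, the set
$\{|\tilde d|<3d_0\}$ is a tubular neighborhood of $\Gamma_t$ contained
in $\om$. Put $d=\zeta(\tilde d)$, where $\zeta$ is smooth and odd,
$0\leq\zeta'\leq1$, $\zeta(s)=s$ on $[0,d_0]$, and $\zeta$ is constant
on $[2d_0,\infty)$. Then $d$ is $1$-Lipschitz in $x$ and locally
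constant near $\partial\om$, and $d_t$, $D^2d$ are continuous and
bounded.

If $|d(x,t)|<d_0$, then $x=y+sn$ with $y\in\Gamma_t$, $n=n(y,t)$ and
$s=d(x,t)$. At such a point $\n d=n$, $d_t=-V_n(y,t)$ and
$\Delta d=\sum_i\kappa_i/(1+s\kappa_i)$, the $\kappa_i$ being the
principal curvatures at $y$. Hence $(P^0)$ gives
\begin{equation}\label{law}
\big|(d_t-\Delta d)(x,t)+\partial_n\chi(v^0)(y,t)+\sqrt2\,\alpha\big|
\leq C|s|.
\end{equation}

\subsection{A comparison principle}

We use three textbook facts.
\begin{itemize}
\item[(a)] Suppose $\phi_t-\Delta\phi+b\cdot\n\phi+k\phi\geq0$ in
$\om\times(t_1,t_2]$ classically, with $b,k$ bounded,
$\partial_\nu\phi=0$, and $\phi$ continuous on $\ombar\times[t_1,t_2]$.
If $\phi(\cdot,t_1)$ is nonnegative (respectively positive) on
$\ombar$, then so is $\phi(\cdot,t)$ for all $t\in[t_1,t_2]$
\cite[Chapter 3]{PW}.
\item[(b)] The solution of $-\Delta w+\gamma w=h$ in $\om$,
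$\partial_\nu w=0$, satisfies
$\|w\|_{C^1(\ombar)}\leq C\|w\|_{W^{2,2N}}\leq C\|h\|_{L^{2N}}$
\cite{ADN}, and $w\geq0$ if $h\geq0$.
\item[(c)] A weakly subharmonic $H^1$ function on a bounded domain
which is nonpositive on the boundary is nonpositive
\cite[Theorem 8.1]{GT}.
\end{itemize}

With $b=\n\chi(v)$ and $c=\Delta\chi(v)$ regarded as given
coefficients, set
\[
\cP\phi=\phi_t-\Delta\phi+b\cdot\n\phi,\qquad
\cL\phi=\cP\phi+c\phi-\ep^{-2}f(\phi)-\ep^{-1}g(\phi).
\]
Then $\cL u=0$. If $\cL\phi_1\leq\cL\phi_2$ and both functions satisfy
the Neumann condition, then (a) applies to $\phi_2-\phi_1$.

\begin{lem}\label{bounds}
Let $C_0=1+\max u_0$. For small $\ep$ and $t\in[0,T]$,
\[
0\leq u\leq C_0,\qquad
\|v\|_{C^1(\ombar)}+\|v^0\|_{C^1(\ombar)}+|b|+|c|\leq C.
\]
\end{lem}

\begin{proof}
Since $\cL0=0$, we have $u\geq0$. As long as $u\leq C_0$, the second
bound follows from (b) and $\Delta v=\gamma v-u$. It implies
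$\cL C_0>0$ for small $\ep$, because $f(C_0)<0$ and $g(C_0)<0$. By (a),
there is no first time at which $u$ reaches $C_0$.
\end{proof}

\section{Generation of interface}\label{s:gen}

We show that the layer is present a little before $t^\ep$.

\begin{thm}\label{gen}
For every $\sigma\in(0,1/4)$ there are $\delta\in(0,1)$ and $R>1$ such
that, for small $\ep$, at the time
$t_1=4\ep^2\ln(\delta/\ep)\in(0,t^\ep)$,
\[
u\leq1+\sigma\ \text{ in }\ombar,\qquad
|u-u^0|\leq\sigma\ \text{ where }|d|\geq R\ep.
\]
\end{thm}

\subsection{The bistable ordinary differential equation}

For $\lambda\geq1$ and $\xi\in\R$, put
\[
Y(\lambda,\xi)=\lambda\xi D^{-1/2},\qquad D=1+4(\lambda^2-1)\xi^2.
\]
Then $Y(1,\xi)=\xi$ and $\lambda Y_\lambda=Y-4Y^3=4f(\frac12+Y)$. Thus,
with
\[
\lambda=\lambda(t)=e^{t/4\ep^2},
\]
the function $\frac12+Y(\lambda,\xi)$ solves $\phi_t=\ep^{-2}f(\phi)$.
Note that $t\leq t^\ep$ means $\ep\lambda\leq1$. Direct computation
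gives
\begin{gather}
0<Y_\xi=\lambda D^{-3/2}\leq\lambda,\qquad
|Y_{\xi\xi}|=12\lambda(\lambda^2-1)|\xi|D^{-5/2}\leq6\lambda^2,
\label{dY}\\
Y^{-2}=4(1-\lambda^{-2})+(\lambda\xi)^{-2}\qquad(\xi\neq0).
\label{Y}
\end{gather}

Since $u_0$ need not satisfy the Neumann condition, we flatten it near
$\partial\om$. Take $\varphi\in C_c^\infty(\om)$ with
$0\leq\varphi\leq1$ and $\varphi=1$ near $\overline{\om_0^{(1)}}$. Let
$m^-=-\frac12$ and $m^+=\sup_{\{\varphi<1\}}(u_0-\frac12)<0$, and set
$\xi^\pm=\varphi\,(u_0-\frac12)+(1-\varphi)m^\pm$. Then
$\xi^-\leq u_0-\frac12\leq\xi^+$ and $\partial_\nu\xi^\pm=0$. By
\eqref{data}, there is $m_0>0$ such that
\begin{equation}\label{xi}
\xi^\pm\text{ have the sign of }-d(\cdot,0),\qquad
|\xi^\pm|\geq m_0|d(\cdot,0)|.
\end{equation}

\begin{lem}\label{ode}
There is $M\geq1$ such that, for small $\ep$ and $0\leq t\leq t^\ep$,
\[
Y(\lambda,\xi^-)-M\ep\lambda\ \leq\ u-\tfrac12\ \leq\
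Y(\lambda,\xi^+)+M\ep\lambda\qquad\text{in }\ombar.
\]
\end{lem}

\begin{proof}
Let $W^\pm=\frac12+Y(\lambda,\xi^\pm)$. By Lemma \ref{bounds} and
\eqref{dY},
\begin{align*}
|\cP u-\ep^{-2}f(u)|&=|\ep^{-1}g(u)-cu|\leq C\ep^{-1},\\
|\cP W^\pm-\ep^{-2}f(W^\pm)|
&=\big|Y_{\xi\xi}|\n\xi^\pm|^2+Y_\xi(\Delta\xi^\pm-b\cdot\n\xi^\pm)\big|
\leq C\lambda^2.
\end{align*}
Hence $\phi=\pm(u-W^\pm)$ satisfies $\phi(\cdot,0)\leq0$,
$\partial_\nu\phi=0$ and
\[
\cP\phi-\ep^{-2}k\phi\leq C(\ep^{-1}+\lambda^2),
\]
where $k$ is a difference quotient of $f$, so that
$k\leq\max f'=\frac14$. With the same $C$, the positive function
$E(t)=4C\big(\ep(\lambda-1)+\ep^2\lambda^2\big)$ solves
\[
E'-\tfrac14\ep^{-2}E=C(\ep^{-1}+\lambda^2).
\]
Applying (a) to $E-\phi$ gives $\phi\leq E\leq8C\ep\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{gen}}

Take $\delta=\sigma/2M$. At time $t_1$ we have $\lambda=\delta/\ep$, so
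the error $M\ep\lambda$ in Lemma \ref{ode} equals $\sigma/2$. By
\eqref{Y}, $|Y|\leq(1+\sigma)/2$ for small $\ep$, which proves the first
assertion.

Next, $|d(x,t_1)-d(x,0)|\leq Ct_1\leq\ep$. So if
$|d(x,t_1)|\geq R\ep$, then by \eqref{xi} the numbers $\xi^\pm(x)$ have
the sign of $-d(x,t_1)$, and $\lambda|\xi^\pm(x)|\geq m_0\delta(R-1)$.
For $R$ large, \eqref{Y} gives $|Y(\lambda,\xi^\pm(x))|\geq(1-\sigma)/2$.
Both numbers $\frac12+Y(\lambda,\xi^\pm(x))$ are therefore within
$\sigma/2$ of $u^0(x,t_1)$, and Lemma \ref{ode} gives the second
assertion.\qed

\section{Motion of interface}\label{s:motion}

\subsection{Construction of sub- and super-solutions}

Let $0<\beta\leq1/20$, $K\geq2$, $L>0$ and $t_1\in(0,T)$. For
$t\in[t_1,T]$ and $\tau=t-t_1$, define
\begin{equation}\label{barriers}
u^\pm=U\Big(\frac d\ep\mp p\Big)\pm q,\qquad
\begin{cases}
p=K+3\sqrt2\,\big(e^{L\tau}-4\beta e^{-\tau/4\ep^2}\big),\\
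q=\beta e^{-\tau/4\ep^2}+\ep^2Le^{L\tau}.
\end{cases}
\end{equation}
Then $\partial_\nu u^\pm=0$, and
\begin{equation}\label{pq}
\ep^2p'=3\sqrt2\,q,\qquad
q'+\frac q{4\ep^2}\geq\frac L4e^{L\tau},\qquad
K\leq p\leq(K+5)e^{L\tau}.
\end{equation}
Since $u\geq0$ and $1-U(\rho)=U(-\rho)$, the inequalities
$u^-\leq u\leq u^+$ imply
\begin{equation}\label{close}
|u-u^0|\leq q+U\Big(\frac{|d|}\ep-p\Big)\qquad\text{in }\om.
\end{equation}

\begin{lem}\label{barrier}
Given $\beta$ and $K$, there is $L$ such that the following holds for
small $\ep$ and any $t_1$. We have $q\leq2\beta$ on $[t_1,T]$, and at
every time at which $u^-\leq u\leq u^+$ in $\om$, we have
$\cL u^-\leq0\leq\cL u^+$ in $\om$.
\end{lem}

The coupling with $v$ enters through the next lemma, which is proved in
Subsection \ref{ss:drift}.

\begin{lem}\label{drift}
Suppose that \eqref{close} holds at some time $t\in(0,T]$, for some
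numbers $p\geq2$ and $q\geq0$. Then, at that time,
$\cR:=d_t-\Delta d+b\cdot\n d+\sqrt2\,\alpha$ satisfies
\[
|\cR|\leq C(|d|+\ep p+q)\qquad\text{in }\om.
\]
\end{lem}

\subsection{Proof of Lemma \ref{barrier}}

Whatever $L$ is, for small $\ep$ we have $q\leq2\beta\leq1/10$ and
$\ep p\leq d_0/2$. The constants below use only these bounds and
$p\geq2$, so they do not depend on $K$ or $L$. Evaluate $U$ and its
derivatives at $\rho=d/\ep\mp p$. The first two identities in \eqref{U}
give
\[
\pm\cL u^\pm=q'-U'p'-\ep^{-2}qf'(U)\pm(E_1+E_2+E_3),
\]
where
\begin{gather*}
E_1=\ep^{-2}(1-|\n d|^2)U'',\qquad E_2=\ep^{-1}U'\cR,\\
E_3=cu^\pm-\ep^{-2}\big[f(U\pm q)-f(U)\mp qf'(U)\big]
-\ep^{-1}\big[g(U\pm q)-g(U)\big].
\end{gather*}
The third identity in \eqref{U} and $\ep^2p'=3\sqrt2\,q$ yield the exact
relation
\[
-U'p'-\ep^{-2}qf'(U)=\frac q{2\ep^2}.
\]
The term $E_1$ vanishes where $|d|<d_0$, and elsewhere
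$|\rho|\geq d_0/2\ep$; hence $|E_1|\leq C$. By \eqref{close}, Lemma
\ref{drift} and $|d|/\ep\leq|\rho|+p$,
\[
|E_2|\leq C|U'(\rho)|\,(|\rho|+2p+q/\ep)\leq C(p+q/\ep).
\]
The first bracket in $E_3$ equals $\frac32(1-2U)q^2\mp q^3$, whose
modulus is at most $q/5$. Thus $|E_3|\leq q/5\ep^2+C(1+q/\ep)$.
Altogether, for a constant $C_1$ and for small $\ep$,
\begin{align*}
\pm\cL u^\pm&\geq q'+\frac{3q}{10\ep^2}-C_1\Big(p+\frac q\ep\Big)
\geq q'+\frac q{4\ep^2}-C_1p\\
&\geq\Big(\frac L4-C_1(K+5)\Big)e^{L\tau},
\end{align*}
by \eqref{pq}. We take $L=4C_1(K+5)$.\qed

\subsection{Proof of Lemma \ref{drift}}\label{ss:drift}

We omit the variable $t$. As $\cR$ is bounded, it suffices to consider
a point $x=y+sn$ with $y\in\Gamma_t$ and $|s|=|d(x)|<d_0$. Choose
coordinates in which $y=0$ and $n=e_N$. Let $B$ be the ball of radius
$d_0$ centered at $0$, and put
\[
\ell=|s|+\ep p+q,\qquad w(z)=v(z+sn)-v^0(z)\quad(z\in\overline B).
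\]
We shall prove that
\begin{equation}\label{goal}
|w(0)|+|\partial_Nw(0)|\leq C\ell.
\end{equation}
This is enough. Indeed $w(0)=v(x)-v^0(y)$ and
$\partial_Nw(0)=\partial_nv(x)-\partial_nv^0(y)$, so \eqref{goal} and
Lemma \ref{bounds} give
$|(b\cdot\n d)(x)-\partial_n\chi(v^0)(y)|\leq C\ell$. Then \eqref{law}
gives $|\cR(x)|\leq C\ell$.

\medskip\noindent{\bf A majorant for the source.} Let $A=eC_0$. If
$|r|\leq|s|$ and both $z$ and $z+rn$ lie in $\om$, then
\[
|u(z+rn)-u^0(z)|\leq\ell+Ae^{-|d(z)|/\ell}.
\]
For $|d(z)|\leq\ell$ this holds because the left side is at most $C_0$.
For $|d(z)|>\ell$ we have $u^0(z+rn)=u^0(z)$, since $d$ is
$1$-Lipschitz. Then \eqref{close} and $\sqrt2\,\ep\leq\ell$ bound the
left side by $q+U((|d(z)|-\ell)/\ep)\leq\ell+e^{1-|d(z)|/\ell}$.

Define $\psi\in C^2(\R)$ by $\psi''(a)=Ae^{-|a|/\ell}$ and
$\psi(0)=\psi'(0)=0$, and let $\Psi=\psi(d)$. Since
$|\psi'|\leq A\ell$,
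\begin{equation}\label{Psi}
0\leq\Psi\leq A\ell|d|\leq C\ell,\qquad\partial_\nu\Psi=0.
\end{equation}
Moreover
$\Delta\Psi=\psi''(d)|\n d|^2+\psi'(d)\Delta d\geq Ae^{-|d|/\ell}-C\ell$,
because $|\n d|=1$ where $|d|<d_0$, and $e^{-|d|/\ell}\leq\ell/d_0$
elsewhere. Therefore
\begin{equation}\label{source}
|u(z+rn)-u^0(z)|\leq\Delta\Psi(z)+C\ell.
\end{equation}

\medskip\noindent{\bf The bound on $w$.} By \eqref{Psi} and
\eqref{source} with $r=0$, for a large constant $C_2$,
\[
(-\Delta+\gamma)(C_2\ell-\Psi)\geq|u-u^0|
=|(-\Delta+\gamma)(v-v^0)|\qquad\text{in }\om.
\]
So (b) gives $|v-v^0|\leq C_2\ell$. Since $\n v$ is bounded and
$|s|\leq\ell$, and by \eqref{source} with $r=s$,
\begin{equation}\label{w}
|w|\leq C\ell,\qquad|\Delta w|\leq\Delta\Psi+C\ell
\quad\text{a.e. in }B.
\end{equation}

\medskip\noindent{\bf The bound on $\partial_Nw$.} Let $z^*$ be the
mirror image of $z$ in the tangent plane $\{z_N=0\}$. On the half-ball
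$B^+=B\cap\{z_N>0\}$ consider, for either sign,
\[
\omega(z)=\pm\big(w(z)-w(z^*)\big)+\Psi(z)+\Psi(z^*).
\]
By \eqref{w}, $\Delta\omega\geq-C\ell$. On the flat part of
$\partial B^+$ we have $|d(z)|\leq C|z|^2$, because $d(0)=0$ and
$\n d(0)=e_N$; hence $\omega=2\Psi\leq C\ell|z|^2$ there. On the
spherical part $|z|=d_0$, so $\omega\leq C\ell|z|^2$ again, by
\eqref{Psi} and \eqref{w}. The polynomial
\[
Q(z)=|z|^2+(N+1)z_N(d_0-z_N)
\]
satisfies $\Delta Q=-2$ and $Q\geq|z|^2$ on $\overline{B^+}$. By (c),
$\omega\leq C\ell Q$ in $B^+$. As $\Psi\geq0$, it follows that
\[
|w(he_N)-w(-he_N)|\leq C\ell\,Q(he_N)\leq C\ell h\qquad(0<h<d_0).
\]
The function $w$ is $C^1$. Dividing by $2h$ and letting $h\to0$
completes the proof of \eqref{goal}.\qed

\section{Proof of the main results}\label{s:proof}

\subsection{Proof of Theorem \ref{main}}

Let $\beta=\eta/5$. Take $R$ and $t_1<t^\ep$ from Theorem \ref{gen} with
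$\sigma=\beta/2$. Choose $K\geq2$ with $U(K-R)\leq\beta/2$, and then $L$
from Lemma \ref{barrier}. At time $t_1$ we have $p\geq K$ and $q>\beta$,
so that
\[
\begin{array}{llll}
u^+>1+\beta/2&\text{if }d\leq R\ep,\qquad&
u^+>\beta&\text{everywhere},\\[2pt]
u^-<-\beta/2&\text{if }d\geq-R\ep,\qquad&
u^-<1-\beta&\text{everywhere}.
\end{array}
\]
Together with Theorem \ref{gen} and $u\geq0$, this gives
\begin{equation}\label{strict}
u^-<u<u^+\qquad\text{in }\ombar
\end{equation}
at time $t_1$. Suppose that \eqref{strict} fails for the first time at
$t_2\in(t_1,T]$. Then $u^-\leq u\leq u^+$ on $[t_1,t_2]$, so
$\cL u^-\leq0\leq\cL u^+$ on this interval by Lemma \ref{barrier}. By
(a), \eqref{strict} holds at $t_2$, a contradiction.

Thus \eqref{strict} and \eqref{close} hold on $[t_1,T]$. With
$\bar p=(K+5)e^{LT}$, which does not depend on $\ep$, we get
\begin{equation}\label{final}
0\leq u\leq1+2\beta,\qquad
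|u-u^0|\leq2\beta+U\Big(\frac{|d|}\ep-\bar p\Big)
\qquad(t_1\leq t\leq T).
\end{equation}
Choose $C_\eta$ with $U(C_\eta-\bar p)\leq3\beta$. Once
$C_\eta\ep\leq d_0$, we have $|d|\geq C_\eta\ep$ outside
$\mathcal N_{C_\eta\ep}(\Gamma_t)$, and so $|u-u^0|\leq5\beta=\eta$
there. Since $t_1<t^\ep$, the theorem is proved.\qed

\medskip\noindent{\bf Proof of Corollary \ref{conv}.} As $\eta$ is
arbitrary, Theorem \ref{main} gives the convergence of $u^\ep$. By Lemma
\ref{bounds} and dominated convergence it also holds in $L^{2N}(\om)$,
and (b) gives the convergence of $v^\ep$.\qed

\subsection{Proof of Theorem \ref{error}}

Fix $\eta=1/5$ in the preceding proof. We claim that, for a large
constant $C_3$ and all $t\in[0,T]$, $u-\frac12$ is nonzero and has the
sign of $-d$ wherever $|d|\geq C_3\ep$. For $t\geq t_1$ this follows
from \eqref{final}.

Let $t\leq t_1$ and $|d(x,t)|\geq C_3\ep$. Since
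$|d(x,t)-d(x,0)|\leq\ep$, \eqref{xi} shows that $\xi^\pm(x)$ have the
sign of $-d(x,t)$ and that $|\xi^\pm(x)|\geq2M\ep$ if $C_3$ is large.
Also $M\ep\lambda\leq M\delta<1/4$, so \eqref{Y} gives
\[
Y(\lambda,\xi^\pm(x))^{-2}\leq4+(2M\ep\lambda)^{-2}<(M\ep\lambda)^{-2}.
\]
Thus $|Y|$ exceeds the error term in Lemma \ref{ode}, and the claim
follows.

By the claim, $\Gamma^\ep_t\subset\mathcal N_{C_3\ep}(\Gamma_t)$.
Conversely, for each $y\in\Gamma_t$ the function $u-\frac12$ changes
sign on the segment $\{y+sn:|s|\leq C_3\ep\}$, which therefore meets
$\Gamma^\ep_t$.\qed

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, {\it Estimates near
the boundary for solutions of elliptic partial differential equations
satisfying general boundary conditions I}, Comm. Pure Appl. Math.
{\bf 12} (1959), 623--727.

\bibitem{A} M.~Alfaro, {\it The singular limit of a chemotaxis-growth
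system with general initial data}, arXiv:0909.2944.

\bibitem{AHM} M.~Alfaro, D.~Hilhorst and H.~Matano, {\it The singular
limit of the Allen--Cahn equation and the FitzHugh--Nagumo system},
J. Differential Equations {\bf 245} (2008), 505--565.

\bibitem{BHLM} A.~Bonami, D.~Hilhorst, E.~Logak and M.~Mimura,
{\it Singular limit of a chemotaxis-growth model}, Adv. Differential
Equations {\bf 6} (2001), 1173--1218.

\bibitem{B} A.~Brandt, {\it Interior estimates for second-order elliptic
differential (or finite-difference) equations via the maximum
principle}, Israel J. Math. {\bf 7} (1969), 95--121.

\bibitem{C} X.~Chen, {\it Generation and propagation of interfaces for
reaction-diffusion equations}, J. Differential Equations {\bf 96}
(1992), 116--141.

\bibitem{EFHPS} P.~El Kettani, T.~Funaki, D.~Hilhorst, H.~Park and
S.~Sethuraman, {\it Singular limit of an Allen--Cahn equation with
nonlinear diffusion}, arXiv:2112.13081.

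\bibitem{FH} P.~C.~Fife and L.~Hsiao, {\it The generation and
propagation of internal layers}, Nonlinear Anal. {\bf 12} (1988),
19--41.

\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, {\it The approach of solutions
of nonlinear diffusion equations to travelling front solutions}, Arch.
Rational Mech. Anal. {\bf 65} (1977), 335--361.

\bibitem{FLS} J.~Fischer, T.~Laux and T.~M.~Simon, {\it Convergence
rates of the Allen--Cahn equation to mean curvature flow: a short proof
based on relative entropies}, arXiv:2002.11994.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HLR} M.~Hairer, K.~L\^e and T.~Rosati, {\it The Allen--Cahn
equation with generic initial datum}, arXiv:2201.08426.

\bibitem{KS} E.~F.~Keller and L.~A.~Segel, {\it Initiation of slime mold
aggregation viewed as an instability}, J. Theor. Biol. {\bf 26} (1970),
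399--415.

\bibitem{LW} E.~Logak and C.~Wang, {\it The singular limit of a
haptotaxis model with bistable growth}, arXiv:1003.2442.

\bibitem{MT} M.~Mimura and T.~Tsujikawa, {\it Aggregating pattern
dynamics in a chemotaxis model including growth}, Physica A {\bf 230}
(1996), 499--543.

\bibitem{MS} P.~de Mottoni and M.~Schatzman, {\it Development of
interfaces in $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 116}
(1990), 207--220.

\bibitem{PW} M.~H.~Protter and H.~F.~Weinberger, {\it Maximum Principles
in Differential Equations}, Prentice-Hall, 1967.

\end{thebibliography}
\end{document}
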